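# Tight Bounds for Learning to Price with Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who knows more about a product's fit than the buyer does can choose both a menu of quality-price pairs and what to disclose. Balcan, Pagare and Singh (2026) showed that a pair within $\varepsilon$ of the optimal revenue can be learned from $\widetilde O(K^3\bar q^3\varepsilon^{-3}\log\frac1\delta)$ value samples. Here $\bar q$ is the highest quality, $K$ is the ratio of the highest quality to the lowest, and $\delta$ is the failure probability. We prove that the worst-case sample complexity is $\Theta(\bar q^2\varepsilon^{-2}\log\frac1\delta)$. The algorithm runs in polynomial time, handles every value distribution and every non-decreasing cost, and has no dependence on $K$. We also settle the worst-case rates in the two other models of that paper. The number of demand queries needed for arbitrary distributions is $\Theta(\sqrt{\bar q/\varepsilon})$, and the regret under joint learning is $\Theta(\bar q\sqrt{T\log T})$.

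## 1 Introduction

In the classical theory of screening, the buyer holds the private information and the seller designs a menu to draw it out (Mussa and Rosen, 1978; Maskin and Riley, 1984). On a digital platform the advantage may lie with the seller, whose records can predict a buyer's satisfaction better than the buyer can. Bergemann, Heumann and Morris (2022) model such a seller. She must offer everyone the same menu, but she also commits to a signaling scheme, such as a recommendation rule, that tells each buyer something about his own value.

The best design depends on the value distribution. Balcan, Pagare and Singh (2026), henceforth BPS, asked how much data a seller needs when she does not know this distribution. The difficulty is that a buyer interprets each signal through the true prior. If his posterior mean falls slightly below the seller's estimate, he may switch to a cheaper item or leave. BPS guard against this by discarding rare signals and discounting prices. They obtain the rate $\varepsilon^{-3}$ for general menus and $\varepsilon^{-2}$ against single-item menus. To our knowledge, these are the best previous bounds.

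| Model | BPS | This paper |
|---|---|---|
| Value samples | $\widetilde O(K^3\bar q^3\varepsilon^{-3}\log\frac1\delta)$ | $\Theta(\bar q^2\varepsilon^{-2}\log\frac1\delta)$ |
| Demand queries | $\widetilde O(\varepsilon^{-2})$ for bounded pdfs, $\widetilde O(\varepsilon^{-1})$ for Lipschitz pdfs | $\Theta(\sqrt{\bar q/\varepsilon})$ for arbitrary distributions |
| Joint learning | $\widetilde O(K\bar q\,T^{3/4})$ | $\Theta(\bar q\sqrt{T\log T})$ |

*Table 1: Samples or queries needed for an $\varepsilon$-optimal design, and regret over $T$ rounds. Each $\Theta$ is a worst case over distributions and cost functions.*

We show that accurate estimates of the posterior means are unnecessary. The seller can choose the signals so that every posterior mean errs upward. Our contributions are as follows.

1. **Value samples.** We show that $O(\bar q^2\varepsilon^{-2}\log\frac1\delta)$ samples suffice to compete with all menus and signaling schemes, and that this is optimal in all three parameters. The dependence on $\varepsilon$ and $\delta$ is optimal for every cost function that permits positive revenue.
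2. **Computation.** We give an additive FPTAS with running time $O((\bar q/\varepsilon)^3)$, independent of $K$.
3. **Demand queries.** We show that $O(\sqrt{\bar q/\varepsilon})$ queries suffice with no smoothness assumption. A matching lower bound holds against adaptive randomized sellers.
4. **Joint learning.** When the buyers also learn, we determine the optimal regret, including its logarithmic factor.

### 1.1 Related Work

The economic model combines nonlinear pricing with Bayesian persuasion (Kamenica and Gentzkow, 2011). Bergemann, Heumann and Morris (2022) proved that optimal signals pool intervals of values, using the extreme-point theory of Kleiner, Moldovanu and Strack (2021). Bergemann and Pesendorfer (2007) and Cai, Li and Wu (2024) give related results for auctions. We need this structure for distributions with atoms and for general costs, so we include a direct proof of the version we use.

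Learning mechanisms from samples goes back to Balcan, Blum, Hartline and Mansour (2005) and Cole and Roughgarden (2014). Our algorithm optimizes against a pessimistic shift of the empirical distribution. This device comes from auction theory: see Roughgarden and Schrijvers (2016), the revenue monotonicity of Devanur, Huang and Psomas (2016), and especially the dominated empirical distribution of Guo, Huang and Zhang (2019). In an auction, a bidder's type does not depend on the prior, whereas here it does. The additional step is to place the signals so that the shift controls these types as well. Two-point lower bounds for pricing appear in Huang, Mansour and Roughgarden (2018).

For persuasion without prices, Zu, Iyer and Xu (2021) obtain $O(\sqrt{T\log T})$ regret with an unknown prior, and Li and Lin (2024) learn the receiver's prior from his actions. From BPS we take the three learning models, the dynamic program over quantiles, the deletion of low-margin items, and the menu that elicits a posterior mean. Our query algorithm is related to sandwich approximation of convex functions (Rote, 1992). Our query lower bound is in the spirit of those for adaptive sparse recovery (Davenport and Arias-Castro, 2012; Price and Woodruff, 2012), but it needs bounded noise in place of Gaussian noise.

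## 2 Problem Setup and Preliminaries

The seller produces quality $q\in\mathcal Q=[\underline q,\bar q]$, where $\underline q\ge0$, at a non-decreasing cost $c(q)\ge 0$. We do not require convexity. Let $K=\bar q/\underline q$, which may be infinite. A buyer with value $v\in[0,1]$ gets utility $vq-p$ from the item $(q,p)$. Not buying is the item $(0,0)$, with $c(0)=0$.

A *mechanism* $x$ consists of a menu, which is a compact subset of $\mathcal Q\times[0,\infty)$, and a signaling scheme $\pi(\cdot\mid v)$. The buyer sees the signal, forms a posterior mean $w$, and picks an item $(q(w),p(w))$ that maximizes $wq-p$. Ties favor the seller. (If an infinite menu has no seller-best choice, any fixed choice will do.) The seller earns the *margin* $m(w)=p(w)-c(q(w))$. As usual, $q(\cdot)$ is non-decreasing and
$$m(w)=wq(w)-c(q(w))-\int_0^w q(y)\,dy. \tag{1}$$

Let $Rev(x;G,F)$ be the expected margin when values follow $F$ and the buyer updates from the prior $G$. Put $Rev(x;F)=Rev(x;F,F)$ and $Rev^*(F)=\sup_x Rev(x;F)$. We call $x$ *$\varepsilon$-optimal* if $Rev(x;F)\ge Rev^*(F)-\varepsilon$. After a signal that has probability zero under $G$, the buyer may hold any belief on the values able to generate that signal.

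Two numbers measure the scale of the problem. Let $\sigma(w)=\sup_{q\in\mathcal Q\cup\{0\}}(wq-c(q))$, a convex function with right derivative $\sigma'$, and set
$$S=\sigma(1),\qquad R=\sup_{0\le w<1}(1-w)\,\sigma'(w).$$
No sale has margin above $S$. We assume $S>0$, since otherwise the optimal revenue is zero. Then $R>0$, and Appendix A.4 shows that
$$R\le S\le \min\{\bar q,\ (1+\ln K)R\}. \tag{2}$$
For linear costs $R=S$, and for zero cost $R=S=\bar q$.

Write $Q_F(u)=\inf\{v:F(v)\ge u\}$ for $u\in(0,1]$, and $Q_F(u)=0$ for $u\le0$. Let $B_F(t)=\int_t^1Q_F(u)\,du$.

**Definition 1.** A *plan* $P$ consists of thresholds $0\le t_0<\dots<t_L=1$ and qualities $q_1\le\dots\le q_L$ in $\mathcal Q$, with $L\geq 0$ and $q_0=0$. Given a distribution $F$, let $\mu_k$ be the average of $Q_F$ on $[t_{k-1},t_k]$, and put
$$p_k=\sum_{j\le k}\mu_j(q_j-q_{j-1}),\qquad m_k=p_k-c(q_k).$$
The *value* of the plan is
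$$W(P;F)=\sum_{k=1}^L(t_k-t_{k-1})m_k=\sum_{k=1}^L\Big[\mu_k(1-t_{k-1})(q_k-q_{k-1})-(t_k-t_{k-1})c(q_k)\Big]. \tag{3}$$
Its *pruned menu* $\mathcal M(P,F)$ contains the items $(q_k,p_k)$ with $m_k>\max\{0,m_1,\dots,m_{k-1}\}$.

A plan pools the quantiles in each interval and sells nothing below $t_0$. Since $p_k\le\mu_kq_k$, we have $m_k\le S$.

**Proposition 1.** For all distributions $F,G$ on $[0,1]$:

- (i) $Rev^*(F)=\sup_P W(P;F)$.
- (ii) If $Q_F\ge Q_G$ pointwise, then $Rev^*(F)\ge Rev^*(G)$.
- (iii) $|Rev^*(F)-Rev^*(G)|\le\bar q\,\|B_F-B_G\|_\infty$.

The proof is in Appendix A.

## 3 Sample Complexity with Value Samples

Here the seller receives $n$ independent samples from $F$, and the buyers know $F$. For a distribution $H$, let $H^{\downarrow\theta}$ be the distribution with quantile function $u\mapsto Q_H(u-\theta)$. It is obtained by moving the top $\theta$ of the mass to zero.

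The algorithm takes its prices from a shifted estimate and its signal boundaries from the unshifted estimate. The gap between the two absorbs the sampling error.

> **Algorithm 1: Shifted Empirical Revenue Maximization**
>
> **Input:** an estimate $H$, a radius $\eta$, an accuracy $\gamma>0$.
>
> 1. Using Section 4, find a plan $P$ with $W(P;H^{\downarrow2\eta})\ge Rev^*(H^{\downarrow2\eta})-\gamma$.
> 2. Post the menu $\mathcal M(P,H^{\downarrow 2\eta})$.
> 3. For a buyer of value $v$, draw $\zeta$ uniformly from $[0,1]$ and compute the rank $\rho_H(v,\zeta)=(1-\zeta)H(v^-)+\zeta H(v)$.
> 4. Send the largest $k\in\{1,\dots,L\}$ with $t_{k-1}\le\rho_H(v,\zeta)$, or send $0$ if there is none.

**Theorem 1.** Let $0<\varepsilon\le \bar q$, $\delta\in(0,1)$ and
$$n\ge \frac{13S^2}{\varepsilon^2}\ln\frac2\delta .$$
Run Algorithm 1 on the empirical distribution of $n$ samples, with $\eta=\sqrt{\ln(2/\delta)/(2n)}$ and $\gamma=\varepsilon/5$. For every $F$, the output is $\varepsilon$-optimal with probability at least $1-\delta$. The algorithm uses $O(n\log n+(\bar q/\varepsilon)^3)$ arithmetic operations and cost evaluations.

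**Theorem 2.** Fix any $\mathcal Q$ and $c$, and let $0<\varepsilon\le R/80$ and $0<\delta<1/4$. Suppose an algorithm uses $n$ samples and, for every $F$, returns an $\varepsilon$-optimal mechanism with probability at least $1-\delta$. Then
$$n\ge\frac{R^2}{6400\,\varepsilon^2}\ln\frac1{4\delta}.$$

For $\varepsilon\le\bar q/80$ and $\delta\le1/8$, the worst-case sample complexity is therefore $\Theta(\bar q^2\varepsilon^{-2}\log\frac1\delta)$. For $\delta\le1/8$, the two bounds match up to an absolute constant for every linear cost, and by (2) up to $O((1+\ln K)^2)$ for every cost.

### 3.1 Signals in Value Space

Steps 3 and 4 define a distribution over signals for each value, without reference to the true prior. We use a standard fact about ranks (Rüschendorf, 2009): if $v\sim G$ and $\zeta$ is independent and uniform, then $\rho_G(v,\zeta)$ is uniform on $[0,1]$ and $v=Q_G(\rho_G(v,\zeta))$ almost surely.

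All ranks order the pairs $(v,\zeta)$ in the same way. An interval of $H$-ranks is therefore also an interval of $G$-ranks, with nearby endpoints when $G$ is near $H$. This gives the central lemma.

**Lemma 1.** Let $P$ be any plan, and let $\mu_k$ be its pool means under $H^{\downarrow2\eta}$. Suppose signals are sent as in Steps 3 and 4, and $\|G-H\|_\infty\le\eta$. Then for every $k\ge1$:

- (a) a buyer with prior $G$ who receives signal $k$ has posterior mean at least $\mu_k$;
- (b) if $v\sim G$, then $\Pr[\text{signal}\ge k]\ge1-t_{k-1}-\eta$.

### 3.2 Main Steps of the Analysis

Part (a) holds however rare the signal is, so no signal has to be discarded and no price has to be discounted. A buyer whose posterior mean is too high can only move up the menu, and on a pruned menu this helps the seller.

**Lemma 2.** Let $P$ be a plan with pool means $\mu_k$ under a distribution $D$. Suppose signals lie in $\{0,\dots,L\}$, each signal $k\ge1$ that occurs induces a posterior mean of at least $\mu_k$, and $\Pr[\text{signal}\ge k]\ge1-t_{k-1}-\eta$ for all $k\geq1$. Then the menu $\mathcal M(P,D)$ earns at least $W(P;D)-S\eta$.

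It remains to bound what the shift costs.

**Lemma 3.** For all $F$ and $\theta\ge0$, we have $Rev^*(F^{\downarrow\theta})\ge Rev^*(F)-S\theta$.

These lemmas and Theorem 2 are proved in Appendices A and B. The lemmas give a deterministic guarantee, which also covers buyers with a wrong prior.

**Theorem 3.** If $\|F-H\|_\infty\le\eta$ and $\|G-H\|_\infty\le\eta$, the output $x$ of Algorithm 1 satisfies
$$Rev(x;G,F)\ge Rev^*(F)-4S\eta-\gamma.$$

*Proof.* Apply Lemma 1(a) to $G$ and Lemma 1(b) to $F$. Lemma 2 then gives
$$Rev(x;G,F)\ge W(P;H^{\downarrow2\eta})-S\eta\ge Rev^*(H^{\downarrow2\eta})-\gamma-S\eta.$$
Since $Q_H(u-2\eta)\ge Q_F(u-3\eta)$, Proposition 1(ii) and Lemma 3 give
$$Rev^*(H^{\downarrow2\eta})\ge Rev^*(F^{\downarrow3\eta})\ge Rev^*(F)-3S\eta.\qquad∎$$

*Proof of Theorem 1.* The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality states that the empirical distribution $\widehat F$ satisfies $\Pr[\|\widehat F-F\|_\infty>\eta]\le2e^{-2n\eta^2}$ (Massart, 1990). For our $\eta$ this bound equals $\delta$, and $4S\eta\le4\varepsilon/5$. Apply Theorem 3 with $G=F$. The running time follows from sorting the samples and Theorem 4. ∎

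## 4 A Faster Additive FPTAS

The dynamic program of BPS needs a grid of mesh about $\gamma^2$ to reach error $\gamma$, so its time bound is of order $\gamma^{-8}$. A mesh of order $\gamma$ is enough, because rounding thresholds upward can only raise the pool means.

> **Algorithm 2: Dynamic Programming over Plans**
>
> **Input:** the function $B_F$ and an accuracy $\gamma$.
>
> 1. Let $N=\lceil2\bar q/\gamma\rceil$. Let $q^{(1)}<\dots<q^{(J)}$ be the points $\underline q,\ \underline q+\gamma/2,\ \underline q+\gamma,\dots$ of $\mathcal Q$, and let $q^{(0)}=0$.
> 2. For $0\le i'<i\le N$, let $\beta_{i'i}=\frac{N-i'}{i-i'}\big(B_F(i'/N)-B_F(i/N)\big)$.
> 3. Set $V[i,0]=0$ for all $i$, and $V[0,j]=-\infty$ for $j\ge1$. For $i,j\ge1$, set
> $$V[i,j]=\max_{i'<i,\ j'\le j}\Big\{V[i',j']+\beta_{i'i}\,(q^{(j)}-q^{(j')})-\tfrac{i-i'}{N}\,c(q^{(j)})\Big\}.$$
> 4. Backtrack from $\max_jV[N,j]$ and return the resulting plan.

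**Theorem 4.** For every $F$ and $\gamma>0$, Algorithm 2 returns a plan with $W(P;F)\ge Rev^*(F)-\gamma$. It uses $N+1$ values of $B_F$ and $O(N^3)$ further operations.

By Lemma 2 with $\eta=0$, the pruned menu of this plan, together with signals based on $\rho_F$, is $\gamma$-optimal. The proof of Theorem 4 is in Appendix C.

## 5 Sample Complexity with Demand Queries

In a *demand query*, the seller submits a mechanism to a fresh buyer who knows $F$. She observes the signal sent and the item chosen. As in BPS, observations are exact and $\underline q<\bar q$.

### 5.1 Approximating Arbitrary Distributions

BPS observed that the menu $p(q)=(q-\underline q)^2/(2(\bar q-\underline q))$ reveals the posterior mean $w$, because the buyer picks $q=\underline q+w(\bar q-\underline q)$. We use this menu in every query. One query with an uninformative signal gives $\mu=\mathbb E[v]$.

**Lemma 4.** Given $\mu$ and any $y\in[0,1]$, two queries determine $\Pr[v>y]$ and $\mathbb E[v\mathbf 1\{v>y\}]$.

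We can thus measure the mass and conditional mean of any interval. By Proposition 1(iii), it suffices to approximate $B_F$, which takes far fewer measurements than approximating $F$ uniformly.

> **Algorithm 3: Bisection via Demand Queries**
>
> **Input:** an accuracy $\varepsilon$. Put $\eta=\varepsilon/(2\bar q)$.
>
> 1. Start with the cells $\{0\}$ and $(0,1]$. While some cell has length times mass greater than $\eta$, bisect it. Measure the cells using Lemma 4.
> 2. Let $v'$ be the conditional mean of the cell containing $v$, and let $F'$ be the law of $v'$.
> 3. Compute an $(\varepsilon/2)$-optimal mechanism for $F'$. Deploy it by generating each buyer's signal from $v'$.

**Theorem 5.** For every $F$ and $0<\varepsilon\le\bar q$, Algorithm 3 makes at most $12\sqrt{\bar q/\varepsilon}+3$ queries and returns an $\varepsilon$-optimal mechanism with probability one.

The bounds of BPS remain better for distributions with a small known support or a very smooth density.

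### 5.2 A Matching Lower Bound

**Theorem 6.** Let $\mathcal Q=[\bar q/2,\bar q]$ and $c(q)=q^2/(2\bar q)$. Suppose an adaptive randomized algorithm makes at most $n$ demand queries and, for every $F$, returns an $\varepsilon$-optimal mechanism with probability at least $2/3$. Then $n=\Omega(\sqrt{\bar q/\varepsilon})$ as $\varepsilon/\bar q\to0$.

The proof starts from a distribution under which all qualities are equally profitable. It perturbs the density on about $\sqrt{\bar q/\varepsilon}$ intervals, and one perturbation is larger than the rest. A good menu reveals which one it is, while a query is worth only three linear measurements of the perturbations. Appendix D contains the proofs for this section.

## 6 Regret under Joint Learning

We use the model in the main text of BPS. In round $t\le T$, let $\widehat F_t$ be the empirical distribution of the previous values, with $\widehat F_1$ arbitrary. The seller posts a mechanism. The buyer holds a prior $G_t$ that may depend on the history and satisfies
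$$\|G_t-\widehat F_t\|_\infty\le\eta_t:=\sqrt{3\ln T/t}.$$
A fresh value is drawn from $F$, and the seller observes it along with the purchase. The regret is $T\cdot Rev^*(F)$ minus the total realized margin.

BPS bound the regret by $O(K\bar q(\log T)^{1/4}T^{3/4})$. They also obtain $\widetilde O(T^{2/3})$ for a different family of belief sets, which we do not consider.

**Theorem 7.** Let $T\geq 2$.

- (a) Running Algorithm 1 in round $t$ with inputs $(\widehat F_t,\eta_t,S\eta_t)$ gives regret at most $19S\sqrt{T\ln T}$ with probability at least $1-3T^{-2}$.
- (b) For every $\mathcal Q$ and $c$, and all sufficiently large $T$, there are a distribution $F$ and admissible priors $G_t$ under which every seller has expected regret at least $R\sqrt{T\ln T}/100$.

The proof is in Appendix E.

## 7 Conclusion

In the worst case, learning a menu together with a signaling scheme takes as many samples, up to a constant, as estimating a mean. The reason is that nearby quantile intervals have ordered averages, so the seller can make all estimation errors point in her favor. We also determined the worst-case rates for demand queries and joint learning. For a fixed nonlinear cost, our sample bounds can still differ by a factor of order $(1+\ln K)^2$, and the exact dependence on the cost function remains open.

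# Appendix

Appendix A relates plans to mechanisms. Appendices B to E contain the proofs for Sections 3 to 6, in that order.

## A Plans and Mechanisms

### A.1 Proof of Lemma 2

Put $m_0=p_0=0$ and $\bar m_k=\max_{0\le j\le k}m_j$. Consider a buyer who receives signal $k\geq1$ and has posterior mean $w\ge\mu_k$. Let $j\le k$ be the first index with $m_j=\bar m_k$. Item $j$ is either on the pruned menu or is the outside option. For $i<j$,
$$p_j-p_i=\sum_{i<l\le j}\mu_l(q_l-q_{l-1})\le w(q_j-q_i).$$
So some utility-maximizing item has index at least $j$. All such items on the pruned menu have margin at least $\bar m_k$, and ties favor the seller. After signal $0$ the margin is non-negative. The revenue is therefore at least
$$\sum_{k}(\bar m_k-\bar m_{k-1})\Pr[\text{signal}\ge k]\ \ge\ \sum_k(t_k-t_{k-1})\bar m_k-\eta\,\bar m_L\ \ge\ W(P;D)-S\eta.\qquad∎$$

### A.2 From Mechanisms to Plans

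**Lemma 5.** For every mechanism $x$ and $\xi>0$, there is a mechanism with a finite menu, qualities in $\{\underline q,\underline q+\xi,\underline q+2\xi,\dots\}\cap\mathcal Q$, and revenue at least $Rev(x;F)-\xi$.

*Proof.* Keep the signaling scheme. Round $q(w)$ down to the grid, leaving $0$ unchanged, to obtain a non-decreasing step function $\tilde q$. The prices $w\tilde q(w)-\int_0^w\tilde q$ define a finite menu on which $\tilde q(w)$ is a best choice for type $w$. In (1), the first term falls by at most $\xi$, and the two subtracted terms do not increase. Breaking ties for the seller can only help. ∎

Define the *weights* of a plan by
$$\lambda_0=0,\qquad\lambda_k=\frac{(1-t_{k-1})(q_k-q_{k-1})}{t_k-t_{k-1}}.$$
Summation by parts in (3) gives
$$W(P;F)=\sum_k(\lambda_k-\lambda_{k-1})B_F(t_{k-1})-\sum_k(t_k-t_{k-1})c(q_k). \tag{4}$$

**Lemma 6.** For every mechanism $x$ with a finite menu, there is a plan $P$ with non-decreasing weights, qualities from that menu, and $W(P;F)\ge Rev(x;F)$. If there are finitely many signals and their probabilities are multiples of $1/N$, then so are the thresholds of $P$.

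*Proof.* A *configuration* is a list of disjoint events $E_1,\dots,E_L$ with probabilities $g_k>0$, non-decreasing conditional means $w_k=\mathbb E[v\mid E_k]$, and non-decreasing qualities $q_k$. Put $t_{k-1}=1-\sum_{j\ge k}g_j$ and $t_L=1$, and define $\lambda_k$ as above. The value of the configuration is
$$\sum_k\big[w_k(1-t_{k-1})(q_k-q_{k-1})-g_kc(q_k)\big]=\sum_kg_k\big(w_k\lambda_k-c(q_k)\big). \tag{5}$$

Start by grouping the purchasing buyers according to the item chosen, in order of quality. Averaging the incentive constraints over $E_k$ bounds the $k$-th price increment by $w_k(q_k-q_{k-1})$. So this configuration has value at least $Rev(x;F)$.

Suppose $\lambda_k>\lambda_{k+1}$ for some $k$. In (5), replace both $w_k$ and $w_{k+1}$ by $\bar w=\mathbb E[v\mid E_k\cup E_{k+1}]$. This changes the expression by $g_k(\bar w-w_k)(\lambda_k-\lambda_{k+1})\ge0$.

Now hold all means and qualities fixed, and let $t_k$ vary in $[t_{k-1},t_{k+1}]$, with $g_k$ and $g_{k+1}$ varying accordingly. The left side of (5) is affine in $t_k$, so it is largest at an endpoint.

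- At $t_k=t_{k-1}$, it equals the value of the configuration that merges the two events and assigns them quality $q_{k+1}$.
- At $t_k=t_{k+1}$, it is at most the value of the configuration that merges them and assigns them quality $q_k$. Indeed, the merged configuration has larger value by $(w_{k+2}-\bar w)(1-t_{k+1})(q_{k+1}-q_k)\ge0$, where this term is absent if $k+1=L$.

We can thus merge two events without lowering the value. Repeat until the weights are non-decreasing. Then
$$\sum_kg_kw_k\lambda_k=\sum_k(\lambda_k-\lambda_{k-1})\,\mathbb E[v\mathbf 1_{E_k\cup\dots\cup E_L}]\le\sum_k(\lambda_k-\lambda_{k-1})B_F(t_{k-1}),$$
because $B_F(t)$ is the largest value of $\mathbb E[v\mathbf 1_E]$ over events of probability $1-t$. By (4), the plan with these thresholds and qualities has at least the value of the configuration. The last claim holds because we only merged signals. ∎

### A.3 Proof of Proposition 1

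Given a plan, signal which of its intervals contains $\rho_F(v,\zeta)$. Lemma 2 with $\eta=0$ shows that $Rev^*(F)\ge W(P;F)$. Lemmas 5 and 6 give the reverse inequality for the supremum, even over plans with non-decreasing weights. This proves (i).

Part (ii) follows because each $\mu_k$ has a non-negative coefficient in (3).

For (iii), take a plan with non-decreasing weights. The coefficients $\lambda_k-\lambda_{k-1}$ in (4) are non-negative and sum to $\lambda_L=q_L-q_{L-1}\le\bar q$. Hence $|W(P;F)-W(P;G)|\le\bar q\|B_F-B_G\|_\infty$. ∎

### A.4 Proof of (2)

Convexity gives $S\ge\sigma(w)+(1-w)\sigma'(w)$, so $R\le S$. Also $S\le\bar q$, since $c\ge0$. For almost every $w$, either $\sigma'(w)=0$ or $\underline q\le\sigma'(w)\le\min\{\bar q,R/(1-w)\}$. As $\sigma(0)=0$, for $\underline q>0$ we get
$$S=\int_0^1\sigma'(w)\,dw\le\int_0^{R/\underline q}\min\{\bar q,R/y\}\,dy=R(1+\ln K).\qquad∎$$

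## B Proofs for Value Samples

### B.1 Proof of Lemma 1

Let $v\sim G$. Both $\rho_G$ and $\rho_H$ are non-decreasing in the lexicographic order on $(v,\zeta)$, and $|\rho_G-\rho_H|\le\eta$ everywhere.

For $0\le k<L$, define $t'_k=1-\Pr[\rho_H\ge t_k]$, and put $t'_L=1$. Since $\rho_G$ is uniform, $|t'_k-t_k|\le\eta$. This proves (b).

For $k<L$, the events $\{\rho_H\ge t_k\}$ and $\{\rho_G\ge t'_k\}$ are upper sets of the same total order, so one contains the other. They have equal probability, so they agree almost surely. Signal $k$ is therefore, up to a null set, the event $t'_{k-1}\le\rho_G<t'_k$.

Suppose $t'_{k-1}<t'_k$. Since $Q_G$ is non-decreasing and $Q_G(u)\ge Q_H(u-\eta)$, the posterior mean is
$$\begin{aligned}
\int_0^1Q_G\big((1-y)t'_{k-1}+yt'_k\big)\,dy
&\ge\int_0^1Q_G\big((1-y)t_{k-1}+yt_k-\eta\big)\,dy\\
&\ge\int_0^1Q_H\big((1-y)t_{k-1}+yt_k-2\eta\big)\,dy=\mu_k.
\end{aligned}$$

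Suppose instead that $t'_{k-1}=t'_k$. Then $t_k-2\eta\le t_{k-1}$. Any value $v$ that can generate signal $k$ has $H(v)\ge t_{k-1}$, so
$$v\ge Q_H(t_{k-1})\ge Q_H(t_k-2\eta)\ge\mu_k.$$
Every belief on such values has mean at least $\mu_k$. ∎

### B.2 Proof of Lemma 3

Fix a plan $P$, with means $\mu_k$ and margins $m_k$ under $F$. If $t_0\ge1-\theta$, then $W(P;F)\le S\theta$, and selling nothing loses at most $S\theta$.

Otherwise, choose $j$ with $t_{j-1}<1-\theta\le t_j$. Let $P'$ have thresholds $t_0+\theta,\dots,t_{j-1}+\theta,1$ and qualities $q_1,\dots,q_j$. Under $F^{\downarrow\theta}$, its first $j-1$ pools have the same masses and margins as those of $P$ under $F$.

Its last pool has mass $g'=1-\theta-t_{j-1}$ and some mean $\mu'$. With $d=t_j-(1-\theta)$,
$$g'(\mu_j-\mu')=\int_{1-\theta}^{t_j}(Q_F(u)-\mu_j)\,du\le d(1-\mu_j).$$
Using $m_j\le\mu_jq_j-c(q_j)$, we obtain
$$\begin{aligned}
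W(P;F)-W(P';F^{\downarrow\theta})&=d\,m_j+g'(\mu_j-\mu')(q_j-q_{j-1})+\sum_{k>j}(t_k-t_{k-1})m_k\\
&\le d\,(q_j-c(q_j))+(1-t_j)S\ \le\ S\theta.
\end{aligned}$$
Now apply Proposition 1(i). ∎

### B.3 A Two-Point Family

Choose $a_0<1$ such that $q_*=\sigma'(a_0)$ satisfies $(1-a_0)q_*\ge0.9R$. Put
$$\ell=(1-a_0)/8,\qquad a=a_0+\ell,\qquad b=a_0+2\ell.$$
Then $q_*\ell\ge R/9$. Since $\sigma'(b)\le R/(1-b)\le\frac{40}{27}q_*$, we also have
$$q_*\le\sigma'\le\tfrac32q_*\quad\text{on }[a_0,b]. \tag{6}$$
Let $F_\alpha$ put mass $\alpha$ on $b$ and mass $1-\alpha$ on $a$.

**Lemma 7.** For every menu there is a random variable $r$, independent of the value and the signal, with the following property. Take any signaling scheme and any $0<\alpha'\le\alpha<1$. Let $\mu$ be the mean of $F_\alpha$, and let $w$ and $w'$ be the posterior means under the priors $F_\alpha$ and $F_{\alpha'}$. With signals generated from $F_\alpha$,
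$$Rev^*(F_\alpha)-Rev(x;F_{\alpha'},F_\alpha)\ge\frac{q_*}2\max\big\{\mathbb E|\mu-r|,\ \mathbb E(w-\mu)^+,\ \mathbb E(w-w')\big\}.$$

*Proof.* Let $Y$ be uniform on $(0,1)$, and set $r=\min\{b,\inf\{y:q(y)\ge Yq_*\}\}$, with $\inf\emptyset=\infty$. Since $q(\cdot)$ is non-decreasing, for $y\in[0,b]$ we have
$$q_*\Pr[r<y]\le q(y),\qquad q_*\Pr[r>y]\le(q_*-q(y))^+.$$

Fix $y\in[a,b]$. Integrating the first inequality gives $\int_0^yq\ge q_*\mathbb E(y-r)^+$.

Next, $yq(y)-c(q(y))$ is at most both $\sigma(y)$ and $\sigma(a_0)+(y-a_0)q(y)$. Also $\sigma(y)\ge\sigma(a_0)+(y-a_0)q_*$. Since $r-y\le\ell\le y-a_0$, it follows that
$$\sigma(y)-\big(yq(y)-c(q(y))\big)\ge(y-a_0)(q_*-q(y))^+\ge q_*\mathbb E(r-y)^+.$$
Substituting both bounds in (1) yields
$$m(y)\le\sigma(y)-q_*\mathbb E|y-r|\qquad(y\in[a,b]). \tag{7}$$

Bayes' rule gives $w'\le w$, so $\sigma(w')\le\sigma(w)-q_*(w-w')$ by (6). Put $Z=\mathbb E[(w-w')+|w'-r|]$. Applying (7) at $y=w'$ gives
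$$Rev(x;F_{\alpha'},F_\alpha)\le\mathbb E\sigma(w)-q_*Z.$$

Clearly $Z\ge\mathbb E(w-w')$ and $Z\ge\mathbb E|w-r|$. By Jensen's inequality, $\mathbb E|w-r|\ge\mathbb E|\mu-r|$. Also $\mathbb E|w-r|\ge\mathbb E(w-\mu)^+$. To see this, condition on $r$, treat $r\le\mu$ and $r>\mu$ separately, and use $\mathbb E(w-\mu)^+=\mathbb E(\mu-w)^+$. Thus $Z$ is at least the maximum in the statement.

By (6),
$$\mathbb E\sigma(w)\le\sigma(\mu)+\tfrac{q_*}2\,\mathbb E(w-\mu)^+\le\sigma(\mu)+\tfrac{q_*}2Z.$$
Finally, $Rev^*(F_\alpha)\ge\sigma(\mu)$, since the seller can reveal nothing and sell one quality $q$ at price $\mu q$. The loss is therefore at least $q_*Z/2$. ∎

### B.4 Proof of Theorem 2

Let $\Delta=20\varepsilon/R\le1/4$ and $F_\pm=F_{1/2\pm\Delta}$. Their means differ by $2\ell\Delta$. Apply Lemma 7 with $\alpha'=\alpha$ to each distribution, and note that $r$ depends only on the menu. By the triangle inequality, the two losses of any mechanism sum to at least
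$$q_*\ell\Delta\ge R\Delta/9>2\varepsilon.$$
So no mechanism is $\varepsilon$-optimal for both, and the algorithm distinguishes $F_+^n$ from $F_-^n$ with each error probability at most $\delta$.

By the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6), the two error probabilities of any test sum to at least $\frac12e^{-n\,\mathrm{KL}(F_+\|F_-)}$. Here
$$\mathrm{KL}(F_+\|F_-)=2\Delta\ln\frac{1+2\Delta}{1-2\Delta}\le16\Delta^2.$$
Hence $n\ge\ln(1/(4\delta))/(16\Delta^2)$. ∎

## C Proof for the FPTAS

Call a plan a *grid plan* if its thresholds are multiples of $1/N$ and its qualities are among $q^{(1)},\dots,q^{(J)}$. Take any mechanism $x$. Lemmas 5 and 6 give a plan $P$ with grid qualities and $W(P;F)\ge Rev(x;F)-\gamma/2$.

Round each threshold $t_k$ up to a multiple $t'_k$ of $1/N$. Send signal $k$ when $\rho_F\in[t'_{k-1},t'_k)$, and signal $0$ when $\rho_F<t'_0$. Neither endpoint of any pool has decreased, so each signal $k\ge1$ that occurs has posterior mean at least $\mu_k$. Also $\Pr[\text{signal}\ge k]\ge1-t_{k-1}-1/N$.

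By Lemma 2, the menu $\mathcal M(P,F)$ earns at least $W(P;F)-S/N\ge Rev(x;F)-\gamma$ with these signals. Lemma 6 turns this mechanism into a grid plan of at least the same value. So the best grid plan has value at least $Rev^*(F)-\gamma$.

Each summand on the right of (3) depends only on two consecutive thresholds and two consecutive qualities. By induction on $i$, the entry $V[i,j]$ is the largest sum of these terms over initial segments of grid plans that end at $i/N$ with quality $q^{(j)}$. The algorithm therefore finds the best grid plan.

For fixed $(i',i)$, all $j$ can be handled in $O(J)$ steps by keeping a running maximum of $V[i',j']-\beta_{i'i}q^{(j')}$. Since $J\le N+1$, the total is $O(N^3)$. ∎

## D Proofs for Demand Queries

### D.1 Proof of Lemma 4

Let $A=\Pr[v>y]$ and $C=\mathbb E[(v-\mu)\mathbf 1\{v>y\}]$. Then $C=0$ exactly when $A\in\{0,1\}$.

In the first query, send the signal $\mathbf 1\{v>y\}$. In the second, send $1$ with probability $(1+\mathbf 1\{v>y\})/3$, and $0$ otherwise. In each case the observed posterior mean satisfies
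$$w-\mu=\frac{C}{A+o}.$$
After signal $1$ or $0$ respectively, the offset $o$ is $0$ or $-1$ in the first query, and $1$ or $-2$ in the second.

If $w=\mu$, then $C=0$ and $A=\mathbf 1\{\mu>y\}$. Otherwise we know $(A+o)/C$ at two distinct known offsets, which determines $A$ and $C$. Finally, $\mathbb E[v\mathbf 1\{v>y\}]=C+\mu A$. ∎

### D.2 Proof of Theorem 5

All cells have the form $\{0\}$ or $(y,y']$. A cell of length $2^{-j}$ is split only if its mass exceeds $2^j\eta$. The number of splits is thus at most
$$\sum_{j\ge0}\min\{2^j,2^{-j}/\eta\}\le4/\sqrt\eta.$$
Each split costs two queries, and three more give $\mu$ and $\Pr[v>0]$. The total is at most $8\sqrt{2\bar q/\varepsilon}+3\le12\sqrt{\bar q/\varepsilon}+3$.

Each final cell occupies the same interval of quantiles under $F$ and $F'$, and $B_F=B_{F'}$ at the endpoints of that interval. Inside it, $|Q_F-Q_{F'}|$ is at most the length of the cell. Hence $\|B_F-B_{F'}\|_\infty\le\eta$, and Proposition 1(iii) gives $Rev^*(F')\ge Rev^*(F)-\varepsilon/2$.

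The deployed signal depends on $v$ only through $v'$, and $\mathbb E[v\mid v']=v'$. So the posterior means have the same distribution under $F$ as they do in the design for $F'$. The mechanism therefore earns at least $Rev^*(F')-\varepsilon/2$. ∎

### D.3 Locating a Spike in Bounded Noise

**Lemma 8.** Suppose a randomized algorithm makes at most $n$ adaptive linear measurements of a vector in $\mathbb R^M$. Suppose that, for every $j$ and every input in $6e_j+(-1,1)^M$, it outputs $j$ with probability at least $2/3$. Then $n=\Omega(M)$ as $M\to\infty$.

*Proof.* Let $f(x)\propto\prod_i(1-x_i^2)^4$ be a probability density on $(-1,1)^M$, extended by zero. Define
$$s_i=\frac1{1-x_i}-\frac1{1+x_i},\qquad\omega_i=\frac1{(1-x_i)^2}+\frac1{(1+x_i)^2}\ \ge s_i^2.$$
The number $A=(2\,\mathbb E_f[\omega_1^2])^{1/2}$ is a finite absolute constant. Put $c_1=e^{-48\sqrt A-1}$.

*Amplification.* One measurement checks whether a proposed index is correct. Repeating the algorithm $k$ times thus gives error at most $3^{-k}$ with $d=k(n+1)$ measurements. Fix a constant $k$ with $3^{-k}<c_1/8$.

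Draw the input as $x+6e_J$, with $x\sim f$ and $J$ uniform. Fixing the internal randomness gives a deterministic algorithm $\widehat J$ with error below $c_1/8$ on this distribution. Suppose that $M\ge4$ and $d\le M/(576A)^2$. We derive a contradiction.

*A change of variables.* Extend the algorithm arbitrarily to all inputs in $\mathbb R^M$. By Gram–Schmidt and padding, we may assume that it always uses $d$ orthonormal measurement vectors. Let $\Pi(x)$ be the orthogonal projection onto their span on input $x$. The map
$$T_j(x)=x+6(I-\Pi(x))e_j$$
changes none of the answers, so $\widehat J(T_jx)=\widehat J(x)$.

This map also preserves Lebesgue measure. To see this, complete the measurement vectors to an orthonormal basis that depends only on the $d$ answers. Taking coordinates in this basis is a bijection of $\mathbb R^M$. It preserves the norm and, by successive conditioning, the standard Gaussian measure. Hence it preserves Lebesgue measure. In these coordinates, $T_j$ fixes the first $d$ entries and translates the rest by a vector that depends only on those entries.

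The error probability given $J=j$ is therefore
$$\int f(z-6e_j)\,\mathbf 1\{\widehat J(z)\ne j\}\,dz=\int f(x-u^j)\,\mathbf 1\{\widehat J(x)\ne j\}\,dx,\qquad u^j=6\,\Pi(x)e_j. \tag{8}$$

*Comparing densities.* We have
$$\frac{1-(x_i-u_i)^2}{1-x_i^2}=\Big(1+\frac{u_i}{1-x_i}\Big)\Big(1-\frac{u_i}{1+x_i}\Big),$$
and $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$. Whenever $\sum_iu_i^2\omega_i\le1/4$, it follows that
$$f(x-u)\ge f(x)\,e^{4\langle u,s\rangle-1}. \tag{9}$$

By Markov's inequality, $\sum_i\omega_i^2\le A^2M$ on a set of $f$-probability at least $1/2$. Fix $x$ in this set. Cauchy–Schwarz and $\sum_i\Pi_{ii}^2\le d$ give
$$\sum_j\langle u^j,s\rangle^2=36\|\Pi s\|^2\le36AM,\qquad\sum_j\sum_i(u_i^j)^2\omega_i=36\sum_i\Pi_{ii}\omega_i\le36A\sqrt{dM}\le\frac M{16}.$$
So at least $M/2$ indices $j$ satisfy both $|\langle u^j,s\rangle|\le12\sqrt A$ and $\sum_i(u^j_i)^2\omega_i\le1/4$. For these indices, (9) gives $f(x-u^j)\ge c_1f(x)$. At least $M/2-1\ge M/4$ of them differ from $\widehat J(x)$.

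Averaging (8) over $j$ shows that the error is at least $c_1/8$, a contradiction. Hence $k(n+1)>M/(576A)^2$. ∎

### D.4 Proof of Theorem 6

By scaling, take $\bar q=1$. Let $I=[1/4,1/2]$ and $\Psi_F(y)=2y\,\mathbb E_F(v-y)^+$.

*Step 1: every menu identifies a point of $I$.* For $y\in I$, the seller can earn $\Psi_F(y)$. She reveals whether $v>y$ and sells quality $2y$ at price $2y\,\mathbb E[v\mid v>y]$.

Conversely, take a nonempty menu. Let $r$ be its smallest ratio $p/q$, and let $q^*$ maximize $rq-c(q)$ over $\mathcal Q$. A buyer who purchases $(q,p)$ has $w\ge r$ and utility at least $(w-r)/2$. Since $q-\frac12\le q^*$, his margin is at most
$$rq-c(q)+(w-r)(q-\tfrac12)\le wq^*-c(q^*).$$
Put $y_{\mathcal M}=q^*/2\in I$, so that the right side equals $2y_{\mathcal M}(w-y_{\mathcal M})$. Jensen's inequality gives
$$Rev(x;F)\le\Psi_F(y_{\mathcal M})\qquad\text{for every }F\text{ and every signaling scheme}. \tag{10}$$
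For the empty menu, (10) holds with any $y_{\mathcal M}\in I$.

*Step 2: the hard distributions.* Let $D_0$ have density $1/(8y^3)\ge1$ on $I$ and an atom of mass $1/4$ at $1$. Then $\mathbb E(v-y)^+=1/(16y)$ on $I$, so $\Psi_{D_0}\equiv1/8$ there.

Let $M=\lfloor(1700\varepsilon)^{-1/2}\rfloor$. Split $I$ into intervals $I_1,\dots,I_M$ of length $h=1/(4M)$, with left endpoints $y_j$. For $z\in(-1,1)^M$, define $D_z$ by adding $z_j\cos(2\pi(y-y_j)/h)$ to the density on $I_j$. Each perturbation has zero mass and zero first moment. Integrating twice gives
$$\Psi_{D_z}(y)=\tfrac18+2y\,z_j\,\kappa\sin^2\!\big(\pi(y-y_j)/h\big)\quad\text{on }I_j,\qquad\kappa=\frac{h^2}{2\pi^2}.$$

Suppose $8z\in6e_J+(-1,1)^M$. At the midpoint of $I_J$, we have $\Psi_{D_z}\ge\frac18+\frac5{16}\kappa$. Outside the interior of $I_J$, we have $\Psi_{D_z}\le\frac18+\frac18\kappa$. The gap is
$$\frac{3\kappa}{16}=\frac{3}{512\pi^2M^2}>\varepsilon.$$
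By (10), every $\varepsilon$-optimal mechanism has $y_{\mathcal M}$ in the interior of $I_J$. Its menu therefore reveals $J$.

*Step 3: three linear measurements simulate a query.* First choose the atom or one of the intervals $I_j$, with probabilities that do not depend on $z$. If $I_j$ is chosen, measure $z_j$ and draw $v$ from $D_z$ conditioned on $I_j$. Then draw the signal from $\pi(\cdot\mid v)$.

Let $\nu$ be the posterior given this signal under $D_0$. Let $\varphi_z=dD_z/dD_0$, which is positive and affine in $z$. The buyer's posterior mean under $D_z$ is
$$\frac{\int v\,\varphi_z\,d\nu}{\int\varphi_z\,d\nu}.$$
Two more measurements give the numerator and the denominator, and hence the buyer's choice.

An algorithm with $n$ queries thus solves the problem of Lemma 8 with $3n$ measurements. So $n=\Omega(M)=\Omega(\varepsilon^{-1/2})$. ∎

## E Proofs for Joint Learning

*Proof of Theorem 7(a).* For $t\ge2$, the DKW inequality gives
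$$\Pr[\|\widehat F_t-F\|_\infty>\eta_t]\le2e^{-2(t-1)\eta_t^2}\le2T^{-3}.$$
For $t=1$ this event is impossible, since $\eta_1>1$. With probability at least $1-2T^{-2}$, Theorem 3 therefore bounds the conditional expected loss in every round by $5S\eta_t$. These bounds sum to at most $10S\sqrt{3T\ln T}$.

Realized margins lie in $[0,S]$. By the Azuma–Hoeffding inequality, their sum falls short of the sum of their conditional expectations by more than $S\sqrt{T\ln T}$ with probability at most $T^{-2}$. Finally, $10\sqrt3+1<19$. ∎

*Proof of Theorem 7(b).* Use the family of Appendix B.3 with $F=F_{1/2}$. We first bound the loss against a buyer with prior $F_{1/2-\Delta}$, where $0<\Delta\le1/4$.

Let $X$ and $X'$ be the posterior probabilities of $b$ under $F$ and under this prior. With $\tau=(1-2\Delta)/(1+2\Delta)$, Bayes' rule gives $X'=\tau X/(\tau X+1-X)$. Hence
$$X-X'\ge(1-\tau)X(1-X)\ge2\Delta X(1-X).$$
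Since $\mathbb EX=1/2$,
$$\mathbb E[X(1-X)]=\tfrac14-\mathbb E(X-\tfrac12)^2\ge\tfrac14-\mathbb E(X-\tfrac12)^+.$$
So either $\mathbb E(X-\frac12)^+\ge1/8$ or $\mathbb E(X-X')\ge\Delta/4$. In both cases, Lemma 7 shows that every mechanism loses at least $q_*\ell\Delta/8\ge R\Delta/72$.

Call round $t$ *good* if $\eta_t\le1/2$ and $\|\widehat F_t-F\|_\infty\le\eta_t/2$. In good rounds set $G_t=F_{1/2-\eta_t/2}$, and in other rounds set $G_t=\widehat F_t$. These priors are admissible. The conditional expected loss is at least $R\eta_T/144$ in a good round, and at least $-S$ in any round.

At most $12\ln T$ rounds have $\eta_t>1/2$. By the DKW inequality, each remaining round fails to be good with probability at most $2T^{-3/4}$. The expected regret is therefore at least
$$\big(T-12\ln T-2T^{1/4}\big)\frac{R}{144}\sqrt{\frac{3\ln T}{T}}-S\big(12\ln T+2T^{1/4}\big).$$
Since $\sqrt3/144>1/100$, this exceeds $R\sqrt{T\ln T}/100$ for all sufficiently large $T$. ∎
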